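\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\NN{{\mathbb N}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\TT{{\mathbb T}}

\begin{document}
\title{Curves on the torus with few intersections:\\ a shorter proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balla, Filakovsk\'y, Kielak, Kr\'al' and Schlomberg [arXiv:2412.18002] found, for every $k$, the largest number of non-homotopic simple closed curves on the torus that pairwise meet at most $k$ times. We give a much shorter argument. For $k\ge 10^7$, it is complete and needs no computer. For smaller $k$, it reduces the theorem to two explicit finite calculations: a list of numerical inequalities, and the matching numbers of some bipartite graphs. We have not run these calculations; their outcome is taken from earlier computations.
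\end{abstract}

\section{Introduction}
\label{sec:intro}

We consider the question of how many curves fit on the torus $\TT^2$ when no two may cross often. A \emph{$k$-system} is a family of non-contractible simple closed curves, no two homotopic and no two having more than $k$ common points. Let $N(\TT^2,k)$ be the size of a largest $k$-system on the torus.

Juvan, Malni\v c and Mohar~\cite{JMM} gave linear bounds on $N(\TT^2,k)$. Agol~\cite{Ago} proved that $N(\TT^2,k)\le p+1$ for each prime $p>k$, and Aougab and Gaster~\cite{AG} obtained the bound $k+O(\sqrt k\log k)$. Balla, Filakovsk\'y, Kielak, Kr\'al' and Schlomberg~\cite{BFKKS} then found the exact value with the help of a computer. To state their result, set
\[
f(k)=\begin{cases}
k+4&\text{if $k\equiv 2\pmod 6$,}\\
k+3&\text{if $k$ is odd,}\\
k+2&\text{if $k\equiv 0,4\pmod 6$.}
\end{cases}
\]

\begin{theorem}[\cite{BFKKS}]
\label{thm:main}
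If $k\in\NN$ is one of the $59$ integers in Table~\ref{tab:main}, then $N(\TT^2,k)$ has the value shown there. Otherwise, $N(\TT^2,k)=f(k)$.
\end{theorem}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|p{10.5cm}|}
\hline
$N(\TT^2,k)$ & $k$\\
\hline
$k+2$ & 1, 2\\
$k+3$ & 214, 244, 274, 294, 304, 324, 354, 384\\
$k+4$ & 19, 23, 33, 34, 47, 53, 61, 63, 64, 76, 83, 85, 89, 90, 94, 113, 115, 118, 119, 124, 139, 141, 143, 145, 154, 167, 174, 184, 204, 208, 234, 264\\
$k+5$ & 25, 37, 49, 54, 55, 62, 84, 114, 121, 127, 142, 144, 169\\
$k+6$ & 24, 48, 120, 168\\
\hline
\end{tabular}
\end{center}
\caption{The exceptional values of $k$.}
\label{tab:main}
\end{table}

The following part of the theorem is proved here entirely by hand. The threshold reached without a computer in~\cite{BFKKS} is about $4.8\cdot10^{27}$.

\begin{theorem}
\label{thm:large}
For every $k\ge 10^7$, we have $N(\TT^2,k)=f(k)$.
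\end{theorem}

For $k<10^7$, we reduce Theorem~\ref{thm:main} to two finite statements, (C1) and (C2) in Section~\ref{sec:main}. \emph{We have not verified these two statements ourselves.} They follow from computer runs reported in~\cite{BFKKS}, and for $k\le1550$ the result was computed independently in~\cite{KKS,KS}. In this respect we fall short of an independent proof of Theorem~\ref{thm:main}. Nothing else from these papers is assumed.

\subsection{Column number problem}

The same question arises in integer programming: how many pairwise non-parallel columns can a two-row integer matrix have if its $2\times2$ minors are at most $k$ in absolute value? In this setting, Kriepke, Kyureghyan and Schymura~\cite{KKS} computed the answer for $k\le450$. Kriepke and Schymura~\cite{KS} extended the computation to $k\le 1550$ and, independently of~\cite{BFKKS}, gave a computer assisted proof for $k\ge10^8$.

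\subsection{Overview of the proof}

As in~\cite{AG,BFKKS,KS}, we represent the curves by lattice points, place these on a small number $h$ of horizontal lines, and count them line by line. The count is governed by a linear program with optimum $\gamma_h$. Four steps are shorter than before.
\begin{itemize}
\item Three determinants show that we may take $h\le\sqrt{4k/3}$ (Lemma~\ref{lm:height}). In~\cite{BFKKS}, this bound is obtained for $k\le3224$ by a dedicated algorithm.
\item An exchange argument and the identity $\sum_{q\mid n}\phi(q)=n$ give $\gamma_h\le1-1/512$ for all $h\ge4$ at once (Lemma~\ref{lm:gap}). This is the main new step. It removes the separate treatment of large $h$, with its area estimate and its sieve.
\item Agol's argument, applied with a modulus coprime with $6$, replaces the case analysis for $h\le3$ (Lemma~\ref{lm:three}).
\item For each fixed $k$, the problem is one of bipartite matching (Lemma~\ref{lm:matching}). This replaces the backtracking search and the proof of its correctness.
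\end{itemize}

\section{Preliminaries}
\label{sec:prelim}

Call $(x,y)\in\ZZ^2$ \emph{primitive} if $\gcd(x,y)=1$. Homotopy classes of unoriented non-contractible simple closed curves on the torus correspond to pairs $\pm u$ of primitive points. Curves in the classes $u$ and $v$ meet at least $|\det(u,v)|$ times, and straight representatives attain this bound for all pairs simultaneously; see~\cite{Sti}.

Following~\cite{BFKKS}, a set $Q$ of primitive points is \emph{$k$-nice} if $0<|\det(u,v)|\le k$ for all distinct $u,v\in Q$. Such a set is finite, and $N(\TT^2,k)$ is the largest size of a $k$-nice set. The \emph{height} of $Q$ is the maximum of $|y|$ over $(x,y)\in Q$. Negating some points and applying a matrix from $\mathrm{GL}_2(\ZZ)$ yields a $k$-nice set of the same size, which we call \emph{equivalent} to $Q$. We always choose the signs so that every point other than $(1,0)$ has $y>0$.

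Let $Q$ be $k$-nice with height $h\ge1$. For $1\le i\le h$, the convex hull of $Q\cup-Q$ meets the line $y=i$ in a non-empty segment, whose ends we denote by $(s_i,i)$ and $(t_i,i)$, $s_i\le t_i$. By bilinearity, $|\det(u,v)|\le k$ for all $u$ and $v$ in this convex hull. In particular,
\begin{equation}
jt_i-is_j\le k\qquad\text{for all }1\le i,j\le h.
\label{eq:ends}
\end{equation}

\section{Bounding the height of a nice set}

The bounds previously proved for all $k$ include $\sqrt{2k}$ in~\cite{BFKKS} and $\sqrt{\pi k/2}$ in~\cite{KS}.

\begin{lemma}
\label{lm:height}
Every $k$-nice set is equivalent to one with height at most $\sqrt{4k/3}$.
\end{lemma}

\begin{proof}
Among the equivalent sets, take a set $Q$ with the least height $h$; we may assume that $h\ge1$. Let $S=\frac1h(Q\cup-Q)$. After an integer shear, which keeps the height, $S$ contains a point $A=(a,1)$ with $0\le a<1$.

Each of the forms $x$ and $x-y$ is the second coordinate in some basis of $\ZZ^2$, so by minimality each takes a value at least $1$ on $S$. Hence $S$ contains points $B=(x,b)$ and $C=(x',-c)$ with $x\ge1$, $x'\ge1-c$ and $|b|,|c|\le1$. We have
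\[
\det(B,A)\ge1-ab\qquad\text{and}\qquad\det(C,A)\ge1-(1-a)c.
\]
If $b\le0$ or $c\le0$, one of these determinants is at least $1$. Otherwise, we also have
\[
\det(C,B)=x'b+cx\ge1-(1-b)(1-c).
\]
The three numbers $ab$, $(1-a)c$ and $(1-b)(1-c)$ are then non-negative, and their product is $a(1-a)\cdot b(1-b)\cdot c(1-c)\le4^{-3}$. So one of them is at most $1/4$. In either case, two points of $S$ have determinant at least $3/4$, and thus $k/h^2\ge3/4$.
\end{proof}

\section{Nice sets with height at least four}

Let $\phi$ be Euler's totient function, and let $\gamma_h$ be the optimum of the following linear program from~\cite{KS}:
\[
\text{maximize }\sum_{i=1}^h\phi(i)w_i\quad\text{subject to}\quad w_i\ge0\text{ and }w_i+w_j\le\frac2{ij}\text{ for }1\le i,j\le h.
\]
Let $e_i$ be the least number such that every closed interval of length $\ell$ contains at most $\phi(i)\ell/i+e_i$ integers coprime with $i$. By periodicity, it is determined by the intervals with ends in $\{1,\ldots,2i\}$. Set $\beta_h=1+e_1+\cdots+e_h$. Versions of the next lemma appear in both~\cite{BFKKS} and~\cite{KS}.

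\begin{lemma}
\label{lm:count}
A $k$-nice set with height $h\ge1$ has at most $\gamma_hk+\beta_h$ elements. Moreover, $\beta_h\le1+h\left(1+\frac12\ln h\right)$.
\end{lemma}

\begin{proof}
Put $w_i=(t_i-s_i)/(ik)$. Adding \eqref{eq:ends} for $(i,j)$ and for $(j,i)$ shows that $w$ is feasible. The set has at most one point with $y=0$ and at most $k\phi(i)w_i+e_i$ points with $y=i$. This gives the first claim.

We count the integers coprime with $i$ in an interval by inclusion--exclusion over the odd divisors $d$ of $i$. We use the multiples of $d$ if $i$ is odd, and the odd multiples of $d$ if $i$ is even. Each term counts an arithmetic progression, and so differs by at most one from $\ell/d$ or $\ell/(2d)$, respectively. Hence $e_i$ is at most the number of odd divisors of $i$, and
\[
\beta_h-1\le\sum_{d\le h,\ d\text{ odd}}\frac hd\le h\left(1+\tfrac12\ln h\right).\qedhere
\]
\end{proof}

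\subsection{Analysis of the linear program}

The set $F_h$ in the next proof, and its two properties, are due to Aougab and Gaster~\cite{AG}; they give $\gamma_h\le1$. In~\cite{BFKKS}, one exchange between two of its pairs improves this to $\gamma_h\le 1-\Omega(h^{-4})$. We perform order $h^2$ exchanges on disjoint pairs.

\begin{lemma}
\label{lm:gap}
For every $h\ge4$, we have $\gamma_h\le1-1/512$.
\end{lemma}

\begin{proof}
Let $F_h$ consist of the coprime pairs $(i,j)$ with $1\le i<j\le h$ and $i+j>h$. Each $i\le h$ lies in exactly $\phi(i)$ pairs, as its partners are the integers coprime with $i$ among $h-i+1,\ldots,h$. Also, $\sum_{F_h}2/(ij)=1$. Indeed, this holds for $F_2=\{(1,2)\}$, and $F_h$ arises from $F_{h-1}$ by replacing each pair with $i+j=h$ by $(i,h)$ and $(j,h)$, where $\frac1{ij}=\frac1{ih}+\frac1{jh}$.

Take an optimal solution $w$ and let $\delta(i,j)=\frac2{ij}-w_i-w_j\ge0$. The two properties of $F_h$ yield
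\begin{equation}
1-\gamma_h=\sum_{(i,j)\in F_h}\delta(i,j).
\label{eq:slack}
\end{equation}
If two pairs of $F_h$ satisfy $j-i=j'-i'$ and $j<j'$, then
\begin{align}
\delta(i,j)+\delta(i',j')&=\delta(i,j')+\delta(i',j)+2\left(\frac1i-\frac1{i'}\right)\left(\frac1j-\frac1{j'}\right)\nonumber\\
&\ge2\left(\frac1j-\frac1{j'}\right)^2.
\label{eq:exchange}
\end{align}

Set $L=\lfloor(h+1)/5\rfloor\ge1$ and fix $q\le L$. The pairs of $F_h$ with difference $q$ are the pairs $(j-q,j)$ with $\gcd(j,q)=1$ and $(h+q)/2<j\le h$. For each multiple $n$ of $q$ with $q\le n\le L$, consider the \emph{low block} and the \emph{high block}
\[
\left(\frac{h+q}2+n-q,\ \frac{h+q}2+n\right]\qquad\text{and}\qquad(h-n,\ h-n+q].
\]
Each contains exactly $\phi(q)$ integers coprime with $q$. The integers in the low block are at most $(h+3n)/2$, and those in the high block are at least $h+1-n$. Since $(h+3L)/2<h+1-L$, all blocks for this $q$ are disjoint and lie in $((h+q)/2,h]$.

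Match the $\phi(q)$ pairs given by each low block with those given by the corresponding high block, and apply \eqref{eq:exchange}. No pair of $F_h$ is used twice. As $\sum_{q\mid n}\phi(q)=n$, we get from \eqref{eq:slack} that
\begin{equation}
1-\gamma_h\ge2\sum_{n=1}^Ln\left(\frac2{h+3n}-\frac1{h+1-n}\right)^2
=2\sum_{n=1}^L\frac{n(h+2-5n)^2}{(h+3n)^2(h+1-n)^2}.
\label{eq:sum}
\end{equation}

If $4\le h\le23$, then $\frac{h-3}{h(h+3)}\ge\frac1{32}$, and the term $n=1$ alone contributes at least $1/512$. If $h\ge24$, then $L\ge5$. We have $h+2-5n\ge5(L-n)$, and the AM--GM inequality gives
\[
(h+3n)(h+1-n)\le\tfrac43(h+1)^2\le\tfrac43(5L+4)^2.
\]
Since $\sum_{n=1}^Ln(L-n)^2=L^2(L^2-1)/12$, the right side of \eqref{eq:sum} is at least
\[
\frac{75}{32}\cdot\frac{1-L^{-2}}{(5+4/L)^4}\ge\frac{75}{32}\cdot\frac{600}{29^4}>\frac1{512}.\qedhere
\]
\end{proof}

\section{Nice sets with height at most three}

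The upper bound below adapts the reduction modulo a prime used by Agol~\cite{Ago}. Constructions attaining it go back to~\cite{GLRRX,KKS}; we use a symmetric variant when $k\equiv2\pmod 6$.

\begin{lemma}
\label{lm:three}
A $k$-nice set with height at most three has at most $f(k)$ elements. If $k\ge72$, some such set has exactly $f(k)$ elements.
\end{lemma}

\begin{proof}
Let $Q$ be $k$-nice with height $1$, $2$ or $3$ (height $0$ is trivial), and let $m$ be the least integer larger than $k$ that is coprime with $6$. The points $(x,y)\in Q$ with $y>0$ have distinct residues $xy^{-1}$ modulo $m$, because no determinant of two of them is divisible by $m$. Hence $|Q|\le m+1$, and $m+1=f(k)$ unless $k\equiv1\pmod6$.

If $k\equiv1\pmod6$, add to $Q$ the two new points $(\lceil s_1\rceil-1,1)$ and $(\lfloor t_1\rfloor+1,1)$. Each is within horizontal distance one of the convex hull of $Q\cup-Q$, and their determinant is at most $t_1-s_1+2\le k+2$ in absolute value. So the enlarged set is $(k+3)$-nice. The case already proved gives $|Q|+2\le f(k+3)=k+5$, as required.

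Now let $k\ge72$. The set $\{(1,0),(0,1),(1,1),\ldots,(k,1)\}$ is $k$-nice with $k+2$ elements, and $(k,2)$ can be added when $k$ is odd. If $k\equiv2\pmod6$, choose $t\equiv2\pmod3$ with $k/8\le t\le k/6$, and put
\[
a_1=\frac{k-t}3,\qquad a_2=\frac{k-2t-1}3,\qquad a_3=t.
\]
These are positive integers, $a_2$ is odd, and $ja_i+ia_j\le k$ for all $i,j\in\{1,2,3\}$. Thus $(1,0)$ and the primitive points $(x,i)$ with $i\in\{1,2,3\}$ and $|x|\le a_i$ form a $k$-nice set. Its size is
\[
1+(2a_1+1)+(a_2+1)+\tfrac43(t+1)=k+4.\qedhere
\]
\end{proof}

\section{Algorithm}

Once a highest point is fixed, the conflicts between the remaining points form a bipartite graph. The same device was used by Clark, Colbourn and Johnson~\cite{CCJ} to find cliques in unit disk graphs.

For coprime integers $0\le a<h$, let $G_{k,a,h}$ be the graph whose vertices are $(1,0)$ and the primitive points $(x,y)$ with $1\le y\le h$ and $|hx-ay|\le k$. Two vertices $u$ and $v$ are adjacent if $|\det(u,v)|>k$. We write $|G|$ for the number of vertices of a graph $G$ and $\nu(G)$ for the size of its largest matching.

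\begin{lemma}
\label{lm:matching}
For every $k\in\NN$,
\begin{equation}
N(\TT^2,k)=\max_{\substack{0\le a<h\le\sqrt{4k/3}\\ \gcd(a,h)=1}}\bigl(|G_{k,a,h}|-\nu(G_{k,a,h})\bigr).
\label{eq:formula}
\end{equation}
\end{lemma}

\begin{proof}
Independent sets of these graphs are $k$-nice. Conversely, by Lemma~\ref{lm:height} and a shear, some largest $k$-nice set has height $h\le\sqrt{4k/3}$ and contains a point $(a,h)$ with $0\le a<h$. It is then an independent set of $G_{k,a,h}$.

By K\H onig's theorem, it remains to show that $G_{k,a,h}$ is bipartite. For a vertex $(x,y)$, put $X=hx-ay$. As $h\le k$, every vertex has $|X|\le k$. Any two vertices satisfy $h(xy'-x'y)=Xy'-X'y$. If $X$ and $X'$ are both non-negative or both negative, the right side is at most $kh$ in absolute value, so the two vertices are not adjacent.
\end{proof}

\section{Main result}
\label{sec:main}

We begin with the part that needs no computation.

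\begin{proof}[Proof of Theorem~\ref{thm:large}]
By Lemmas~\ref{lm:height} and~\ref{lm:three}, it suffices to show that a $k$-nice set $Q$ with height $h$, $4\le h\le\sqrt{4k/3}$, has at most $k+2$ elements. Lemmas~\ref{lm:count} and~\ref{lm:gap} give
\[
|Q|\le k+1+h\left(1+\tfrac12\ln h\right)-\frac k{512}.
\]
If $h\ge3500$, then $1+\frac12\ln h<3h/2048$, and $k\ge3h^2/4$ yields $|Q|\le k+1$. If $h<3500$, then $h\left(1+\frac12\ln h\right)<18000<10^7/512$, and again $|Q|\le k+1$.
\end{proof}

The remaining values of $k$ require the following two finite statements.
\begin{itemize}
\item[(C1)] For $4\le h<3500$ and $\kappa_h=\max\{1892,3h^2/4\}$, we have $\gamma_h\kappa_h+\beta_h<\kappa_h+3$.
\item[(C2)] For $k\le1891$, the right side of \eqref{eq:formula} is the value stated in Theorem~\ref{thm:main}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main} from (C1) and (C2)]
For $k\le1891$, combine Lemma~\ref{lm:matching} with (C2). For $k\ge1892$, we again only need that $|Q|\le k+2$ when $4\le h\le\sqrt{4k/3}$. The argument above for $h\ge3500$ did not use $k\ge10^7$. If $h<3500$, then $k\ge\kappa_h$, so Lemma~\ref{lm:count}, the bound $\gamma_h<1$ and (C1) give $|Q|\le\gamma_hk+\beta_h<k+3$.
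\end{proof}

We now explain how the two statements follow from calculations on record. Our $\beta_h$ is the quantity of the same name in~\cite{BFKKS}. Our $\gamma_h$ is at most the optimum of the linear program used there, as the substitution $\sigma_i=i(1-w_i/2)$, $\tau_i=i(1+w_i/2)$ shows. That paper reports a computer verification of $\gamma_h\kappa+\beta_h<\kappa+3$ in the following cases.
\begin{center}
\begin{tabular}{|c|cccc|}
\hline
$h$ & $4$--$50$ & $51$--$66$ & $67$--$80$ & $81$--$41019$\\
\hline
$\kappa$ & $1892$ & $3h^2/4$ & $3225$ & $h^2/2$\\
\hline
\end{tabular}
\end{center}
In each case $\kappa\le\kappa_h$, which gives (C1) since $\gamma_h<1$.

By Lemma~\ref{lm:matching}, statement (C2) is equivalent to the outcome of the exhaustive searches, made with other algorithms, in~\cite{KKS} for $k\le450$, in~\cite{KS} for $k\le1550$, and in~\cite{BFKKS} for $k\le1891$. To repeat it, one only needs a bipartite matching routine for graphs with fewer than $4000$ vertices.

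\section{Conclusion}

Some finite calculation seems hard to avoid, because the exceptions reflect small fluctuations of the totient function. For $h\ge2$, take one point from each pair $\pm(x,y)$ of primitive points in the hexagon $|x|,|y|,|x+y|\le h$. This gives $3(\phi(1)+\cdots+\phi(h))$ points. Determinants on the hexagon are at most $h^2$, with equality only if one of the two points is a corner, and the corners are not primitive. So the set is $(h^2-1)$-nice.

For $h=5,7,11,13$, its size is $30$, $54$, $126$ and $174$, respectively. Up to equivalence, these are the four sets with $k+6$ elements listed in~\cite{BFKKS}. It would be interesting to find a short proof by hand that there are no exceptions beyond $k=384$.

\end{document}
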